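\documentclass[11pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[a4paper,margin=3cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}

\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\tp}{\operatorname{tp}}
\newcommand{\SOP}{\mathrm{SOP}}
\newcommand{\NSOP}{\mathrm{NSOP}}
\numberwithin{equation}{section}

\title{$\mathrm{SOP}_3$ in one variable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every theory with $\SOP_3$ has a witness to it in a single object
variable. More generally, $\SOP_{k(n-3)+3}$ in $k$ variables implies
$\SOP_n$ in one variable. We also show that binary $\NSOP_4$ theories
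are $\NSOP_r$ for all real $r>3$, which answers a special case of a
question of Mutchnik.
\end{abstract}
\maketitle

\section{Introduction}
Many dividing lines of classification theory can be checked on
formulas $\varphi(x;y)$ with $|x|=1$. Shelah proved this for the order,
independence and tree properties \cite{ShelahBook}, and Lachlan for the
strict order property \cite{Lachlan}. One-variable theorems were later
obtained for $\mathrm{TP}_2$ \cite{ChernikovNTP2}, $\SOP_2$
\cite{ChernikovRamsey}, $\SOP_1$ \cite{Ramsey} and the antichain tree
property \cite{AhnKimLee}; see \cite{Kim} for related results on other
configurations.

As far as we know, no such theorem was available for any of Shelah's
properties $\SOP_n$, $n\geq3$ \cite{ShelahSOP}. These are defined by a
directed graph on tuples, but they can also be expressed by patterns of
definable sets, and a pattern has an object variable. For $\SOP_3$ this
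is the two-formula criterion, versions of which appear in
\cite{ShelahSOP,Conant,MutchnikNSOP2,Chernikov}. For $n\geq4$,
descriptions by patterns are due to Day and Mutchnik
\cite{DayMutchnik}. The form we use is given in
Definition~\ref{def:sop} and Lemma~\ref{lem:pattern}.

Chernikov recently proved that $\SOP_2=\SOP_3$ \cite{Chernikov}. His
proof does not transfer the one-variable theorem from $\SOP_2$ to
$\SOP_3$. From an $\SOP_2$ formula $\varphi(x;y)$ it produces an
$\SOP_3$ pattern in the parameter variable $y$ or, after a rotation, in
an uncontrolled number of copies of $x$. We prove:

\begin{theorem}\label{thm:main}
If $T$ has $\SOP_3$, then there are formulas $\alpha(x;z)$,
$\beta(x;z)$ with $|x|=1$ and a sequence $(a_i,c_i)_{i<\omega}$ such
that, for all $i<j$, we have
$\models\alpha(a_i;c_j)\wedge\beta(a_j;c_i)$ and
$\{\alpha(x;c_i),\beta(x;c_j)\}$ is inconsistent.
\end{theorem}

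\noindent This is the case $n=3$ of the following.

\begin{theorem}\label{thm:general}
Let $n\geq3$ and $k\geq1$. If $T$ has $\SOP_{k(n-3)+3}$ in $k$
variables, then $T$ has $\SOP_n$ in one variable.
\end{theorem}

\noindent It follows that a theory with the finitary strong order
property has every $\SOP_n$ in one variable
(Corollary~\ref{cor:fsop}). The proof works inside a partial type, and
shows that $\SOP_2$ and $\SOP_3$ are equivalent for each partial type
separately (Corollary~\ref{cor:local}). For $n\geq4$ the result falls
short of an exact one-variable theorem: we do not know whether
$k(n-3)+3$ can be replaced by $n$.

We start from the second case of Chernikov's proof. There, translates
of a hypothetical inconsistent configuration are laid along the spine
of an indiscernible tree, and they form an $\SOP_3$ pattern. Read
contrapositively, this is a way of realizing new types over an
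indiscernible array. We iterate it along an indiscernible sequence,
adding one alternation at each step, as in Shelah's proof that an
unstable theory has the independence property or the strict order
property \cite[Theorem~II.4.7]{ShelahBook}. The division into a
projection and its fibers follows \cite{Lachlan}.

The same method applies to the properties $\NSOP_r$ for real $r$,
introduced by Mutchnik, who asked whether a non-integer $r$ ever gives
a new class of theories (see \cite{MutchnikReal}). For $2<r<3$ it does
not, by \cite{MutchnikReal,Chernikov}. We treat the next interval for
binary theories. This is the class in which Kaplan, Ramsey and Simon
\cite{KRS} had established $\SOP_2=\SOP_3$ before the general case was
known.

\begin{theorem}\label{thm:binary}
Let $3<r\leq4$. A binary theory is $\NSOP_r$ if and only if it is
$\NSOP_4$.
\end{theorem}

\noindent We do not answer Mutchnik's question for arbitrary theories,
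or for $r>4$.

\subsection*{AI disclosure} The proofs and the text of this note were
produced by an AI system.

\section{Preliminaries}

We work in a monster model $\mathbb M$ of a complete theory $T$.
Formulas may have parameters, and partial types are over small sets.

\subsection{Cycles and helices}
Let $n\geq3$. An \emph{$n$-cycle} is a list of formulas
$\varphi_i(x_i,x_{i+1})$, $i\in\mathbb Z/n\mathbb Z$, where
$x_0,\ldots,x_{n-1}$ are disjoint finite tuples of variables. A
\emph{helix} for it is a sequence $(a^0_s,\ldots,a^{n-1}_s)_{s<\omega}$
such that
\[
 \models\varphi_i(a^i_s,a^{i+1}_t)
 \quad\text{for all }i\in\mathbb Z/n\mathbb Z\text{ and }s<t.
\]
(The word is borrowed from Mutchnik's work on $\NSOP_r$.) For a partial
type $\pi(x_0)$, the helix is \emph{in $\pi$} if $a^0_s\models\pi$ for
all $s$. The cycle \emph{closes in $\pi$} if
$\pi(x_0)\cup\{\varphi_i(x_i,x_{i+1}):i\in\mathbb Z/n\mathbb Z\}$ is
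consistent.

\begin{defn}\label{def:sop}
A partial type $\pi(x)$ is $\NSOP_n$ if every $n$-cycle with $x_0=x$
that has a helix in $\pi$ closes in $\pi$. Otherwise $\pi$ has
$\SOP_n$. We say that $T$ has \emph{$\SOP_n$ in $k$ variables} if
$x=x$ has $\SOP_n$ for some $x$ with $|x|=k$.
\end{defn}

\begin{remark}\label{rem:types}
By compactness, if $\pi$ is $\NSOP_n$, then the same conclusion holds
when the $\varphi_i$ are partial types and $x_1,\ldots,x_{n-1}$ are
small infinite tuples. If all partial types are $\NSOP_n$, then $x_0$
may be infinite as well. We will use that the projection of a
type-definable set is type-definable.
\end{remark}

\subsection{\texorpdfstring{Comparison with $\SOP_n$ for theories}
{Comparison with SOPn for theories}}
Recall from \cite{ShelahSOP} that $T$ has $\SOP_n$ if there are a
formula $Q(z;z')$ and tuples $(d_s)_{s<\omega}$ with
$\models Q(d_s;d_t)$ for $s<t$, such that
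$\bigwedge_{i\in\mathbb Z/n\mathbb Z}Q(z_i;z_{i+1})$ is inconsistent.
Parameters in $Q$ make no difference, since they can be added to $z$
and $z'$ as coordinates that $Q$ requires to be equal.

\begin{lemma}\label{lem:theory}
$T$ has $\SOP_n$ if and only if it has $\SOP_n$ in $k$ variables for
some $k$. If $T$ is $\NSOP_n$, then so is every partial type.
\end{lemma}

\begin{proof}
Given $Q$ as above, take $\varphi_i:=Q$ for all $i$. Conversely,
suppose that a cycle $(\varphi_i)$ has a helix in $\pi$ and does not
close in $\pi$. After adding finitely many formulas of $\pi$ to
$\varphi_0$, we may assume that $\bigwedge_i\varphi_i$ is inconsistent.
Put $Q(\bar x;\bar x'):=\bigwedge_i\varphi_i(x_i,x'_{i+1})$. The helix
is an infinite $Q$-chain. If $\bar e_0,\ldots,\bar e_{n-1}$ formed a
$Q$-cycle, then taking the $i$-th component of $\bar e_i$ for each $i$
would satisfy $\bigwedge_i\varphi_i$.
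\end{proof}

\noindent The next lemma identifies $x_0$ as the object variable of a
pattern. For $n=3$, with $\alpha:=\theta_1$ and $\beta:=\neg\theta_2$,
the pattern is that of \cite[Lemma~2.3]{Chernikov} and of
Theorem~\ref{thm:main}; for larger $n$ compare \cite{DayMutchnik}.

\begin{lemma}\label{lem:pattern}
A partial type $\pi(x)$ has $\SOP_n$ if and only if there are formulas
$\theta_1(x;z),\ldots,\theta_{n-1}(x;z)$ and a sequence
$(a_s,c_s)_{s<\omega}$ with $a_s\models\pi$ such that, for all $s<t$:
\begin{enumerate}
\item $\models\theta_1(a_s;c_t)\wedge\neg\theta_{n-1}(a_t;c_s)$;
\item $\theta_i(x;c_s)\vdash\theta_{i+1}(x;c_t)$ for $1\leq i\leq n-2$.
\end{enumerate}
The $\theta_i$ can be taken without parameters.
\end{lemma}

\begin{proof}
Suppose that $(\varphi_i)$ has a helix $(a_s^i)$ in $\pi$ and, as
above, that $\bigwedge_i\varphi_i$ is inconsistent. Put
$z:=(z_1,\ldots,z_{n-1})$, $a_s:=a_s^0$,
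$c_s:=(a_s^1,\ldots,a_s^{n-1})$ and
\[
 \theta_i(x_0;z):=\exists x_1\ldots x_i
 \Bigl(x_i=z_i\wedge\bigwedge_{j<i}\varphi_j(x_j,x_{j+1})\Bigr).
\]
The helix gives (2) and the first half of (1). The second half holds
because $\models\varphi_{n-1}(a_s^{n-1},a_t^0)$ and
$\bigwedge_i\varphi_i$ is inconsistent. Any parameters can be appended
to $c_s$.

Conversely, given the $\theta_i$, put
$\varphi_0(x_0,x_1):=\theta_1(x_0;x_1)$,
$\varphi_{n-1}(x_{n-1},x_0):=\neg\theta_{n-1}(x_0;x_{n-1})$ and
\[
 \varphi_i(x_i,x_{i+1}):=
 \forall x\bigl(\theta_i(x;x_i)\rightarrow\theta_{i+1}(x;x_{i+1})\bigr)
 \qquad(1\leq i\leq n-2).
\]
This cycle is inconsistent, and $(a_s,c_s,\ldots,c_s)_{s<\omega}$ is a
helix for it.
\end{proof}

\subsection{\texorpdfstring{$\SOP_2$ in a partial type}
{SOP2 in a partial type}}
A partial type $\pi(x)$ has $\SOP_2$ if there are $\varphi(x;y)$ and
$(b_\eta)_{\eta\in\omega^{<\omega}}$ such that the formulas
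$\varphi(x;b_\eta)$ along any branch are jointly consistent with $\pi$,
while those at any two incomparable nodes are inconsistent. Write
$\pi^k$ for $\pi(x_1)\cup\cdots\cup\pi(x_k)$.

\begin{fact}\label{fact:chernikov}
\cite[proof of Theorem~3.2]{Chernikov}
If $\pi$ has $\SOP_2$, then $\pi^k$ has $\SOP_3$ for some $k\geq1$.
\end{fact}

\begin{remark}
Since \cite{Chernikov} states its result for theories, we explain how
to read off Fact~\ref{fact:chernikov}, in the notation used there. Name
the parameters, and realize each branch inside $\pi$. A treetop
indiscernible locally based on this array still has its leaves in
$\pi$. Let $I(y,y'):=\neg\exists x(\varphi(x;y)\wedge\varphi(x;y'))$.
In Case~1 of that proof, $(c_i,v_i,s_i)_{i<\omega}$ is a helix in $\pi$
for the inconsistent $3$-cycle $\varphi(x;v)$, $I(s,v)$,
$\varphi(x;s)$. In Case~2, write $p_i=(\bar x_i,\bar u_i)$, where
$\bar x_i$ is a tuple of leaves. Then
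$(\bar x_i,\bar u_i,v_i)_{i<\omega}$ is a helix in a power of $\pi$ for
the inconsistent $3$-cycle
\[
 \neg\exists y\Bigl(\bigwedge_t\varphi(x_t;y)\wedge
                    \bigwedge_l I(u_l,y)\Bigr),
 \qquad\bigwedge_l I(u_l,v),\qquad\bigwedge_t\varphi(x_t;v).
\]
\end{remark}

\section{Reduction to one variable}

Fix $m,n\geq3$ and put $N:=m+n-3$ and $d:=m-2$, so that
$1\leq d\leq N-2$. Let $\pi(x)$ and $\sigma(x,y)$ be partial types with
$\sigma\vdash\pi$, and let
\begin{equation}\label{eq:cycle}
 \varphi_0(xy,z_1),\quad\varphi_1(z_1,z_2),\quad\ldots,\quad
 \varphi_{N-2}(z_{N-2},z_{N-1}),\quad\varphi_{N-1}(z_{N-1},xy)
\end{equation}
be an $N$-cycle with a helix in $\sigma$. Let $A$ be a small set
containing all the parameters involved. By Ramsey's theorem and
compactness, we may take the helix to be an $A$-indiscernible sequence
$(e_s,c_s)_{s\in\mathbb Q}$, where $e_s\models\sigma$ and
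$c_s=(c_s^1,\ldots,c_s^{N-1})$. Define
\[
 \psi(xy,z_d):=\exists z_1\ldots z_{d-1}
 \Bigl(\varphi_0(xy,z_1)\wedge
       \bigwedge_{1\leq i<d}\varphi_i(z_i,z_{i+1})\Bigr).
\]
Thus $\psi=\varphi_0$ when $m=3$.

Both coordinates of $e_s$ vary with $s$. The following lemma makes the
first coordinate constant, at the cost of contracting the first $d$
edges of the cycle to the single edge $\psi$. Clauses (3) and (4) are
only needed for the induction.

\begin{lemma}\label{lem:freeze}
Assume that $\pi$ is $\NSOP_m$. For every $k<\omega$ and all rationals
$u_1<v_1<\cdots<u_k<v_k<w$, there are $a$ and $b_0,\ldots,b_k$ with
$ab_j\models\sigma$ for all $j\leq k$, such that:
\begin{enumerate}
\item $\models\psi(ab_j,c^d_{u_l})$ for $0\leq j<l\leq k$;
\item $\models\varphi_{N-1}(c^{N-1}_{v_l},ab_j)$ for
      $1\leq l\leq j\leq k$;
\item $\models\varphi_0(ab_j,c^1_s)$ for $j\leq k$ and $s>w$;
\item $\models\varphi_{N-1}(c^{N-1}_s,ab_k)$ for $v_k<s<w$, where
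      $v_0:=-\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
For $k=0$ take $ab_0:=e_w$. Assume the statement for $k$ and all
choices of rationals, and let $u_1<v_1<\cdots<u_{k+1}<v_{k+1}<w$ be
given. Put
\[
 B:=A\cup\{c_s:s\leq v_k\text{ or }s>w\}.
\]
By a \emph{block} we mean a sequence $(c_s)_{s\in J}$, where $J$ is a
nonempty open subinterval of $(v_k,w)$, reindexed increasingly by
$\mathbb Q$. The sequence $(c_s)_{v_k<s<w}$ is $B$-indiscernible. Hence
all pairs of blocks $(C,C')$ with $C$ entirely to the left of $C'$ have
the same type $\tau(Z,Z')$ over $B$.

We define two more partial types over $B$. Let $P(x,Z)$ say that there
are $y_0,\ldots,y_k$ such that:
\begin{itemize}
\item $xy_j\models\sigma$ for all $j\leq k$;
\item $x,y_0,\ldots,y_k$ satisfy (1), (2) and (3) for
      $u_1,v_1,\ldots,u_k,v_k,w$;
\item $\varphi_0(xy_j,z^1)$ holds for every $j\leq k$ and every term
      $z$ of $Z$.
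\end{itemize}
Let $P'(Z,x)$ say that there is $y$ with $xy\models\sigma$ such that:
\begin{itemize}
\item $\varphi_{N-1}(c^{N-1}_{v_l},xy)$ holds for $1\leq l\leq k$;
\item $\varphi_0(xy,c^1_s)$ holds for all $s>w$;
\item $\varphi_{N-1}(z^{N-1},xy)$ holds for every term $z$ of $Z$.
\end{itemize}

Choose rationals $v_k<w_0<w_1<\cdots$, all smaller than $w$, and let
$C_i$ be the block on $(w_i,w_{i+1})$. For each $i<\omega$, apply the
induction hypothesis to $u_1,v_1,\ldots,u_k,v_k,w_i$, obtaining $a_i$
and $b_{i,0},\ldots,b_{i,k}$. Let $i<i'$. Every index of $C_{i'}$, and
every $s>w$, is greater than $w_i$. So, by (1)--(3), the tuples
$b_{i,0},\ldots,b_{i,k}$ witness $P(a_i,C_{i'})$. Every index of $C_i$
lies in $(v_k,w_{i'})$. So, by (2)--(4), the tuple $b_{i',k}$ witnesses
$P'(C_i,a_{i'})$. Also $\tau(C_i,C_{i'})$ holds. Thus
$(a_i,C_i,\ldots,C_i)_{i<\omega}$ is a helix in $\pi$ for the $m$-cycle
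\[
 P(x,Z_1),\quad\tau(Z_1,Z_2),\quad\ldots,\quad\tau(Z_d,Z_{d+1}),\quad
 P'(Z_{d+1},x).
\]
By Remark~\ref{rem:types}, this cycle has a realization
$a,D_1,\ldots,D_{d+1}$.

Choose a rational $t$ with $u_{k+1}<t<v_{k+1}$. Since
$\tau(D_d,D_{d+1})$ holds, after applying an automorphism over $B$ we
may assume that $D_d$ is the block on $(v_k,t)$ and $D_{d+1}$ is the
block on $(t,w)$. Let $b_0,\ldots,b_k$ witness $P(a,D_1)$, and let
$b_{k+1}$ witness $P'(D_{d+1},a)$.

We check the four clauses for $k+1$. Clause (3) is part of $P$ and
$P'$. Clause (2) is part of $P$ for $j\leq k$. For $j=k+1$, both (2)
and (4) follow from $P'$, because $c_s$ is a term of $D_{d+1}$ whenever
$v_{k+1}\leq s<w$. Clause (1) is part of $P$ for $l\leq k$. It remains
to prove (1) for $l=k+1$. Pick a term $g_i$ of $D_i$ for each
$1\leq i\leq d$, with $g_d:=c_{u_{k+1}}$. For $j\leq k$, the type $P$
gives $\models\varphi_0(ab_j,g_1^1)$. For $1\leq i<d$, the type $\tau$
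gives $\models\varphi_i(g_i^i,g_{i+1}^{i+1})$. Therefore
$\models\psi(ab_j,c^d_{u_{k+1}})$.
\end{proof}

\begin{theorem}\label{thm:additive}
Let $m,n\geq3$, and let $\sigma(x,y)\vdash\pi(x)$ be partial types.
Suppose that $\pi(x)$ is $\NSOP_m$, and that $\sigma(a,y)$ is $\NSOP_n$
for every $a\models\pi$. Then $\sigma(x,y)$ is $\NSOP_{m+n-3}$.
\end{theorem}

\begin{proof}
We have to show that a cycle \eqref{eq:cycle} with a helix in $\sigma$
closes in $\sigma$. Put $u_l:=2l$ and $v_l:=2l+1$. By
Lemma~\ref{lem:freeze}(1),(2) and compactness, there are $a$ and
$(b_j)_{j<\omega}$ with $ab_j\models\sigma$ such that
\[
 \models\psi(ab_j,c^d_{u_l})\wedge\varphi_{N-1}(c^{N-1}_{v_j},ab_l)
 \quad\text{for all }1\leq j<l.
\]
For $j<l$ we also have $u_j<v_j<v_l$. Hence
\[
 \bigl(b_j,\;c^d_{u_j},\;c^{d+1}_{v_j},\ldots,c^{N-1}_{v_j}\bigr)_{j\geq1}
\]
is a helix in $\sigma(a,y)$ for the cycle
\[
 \psi(ay,z_d),\quad\varphi_d(z_d,z_{d+1}),\quad\ldots,\quad
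 \varphi_{N-2}(z_{N-2},z_{N-1}),\quad\varphi_{N-1}(z_{N-1},ay).
\]
This cycle has length $N-d+1=n$, so it closes in $\sigma(a,y)$. A
realization of it, together with $a$ and witnesses for the quantifiers
in $\psi$, closes \eqref{eq:cycle} in $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:general} and~\ref{thm:main}]
Suppose that $x=x$ is $\NSOP_n$ for every single variable $x$. By
induction on $k$, Theorem~\ref{thm:additive} shows that $\bar x=\bar x$
is $\NSOP_{k(n-3)+3}$ whenever $|\bar x|=k$, since
\[
 n+\bigl(k(n-3)+3\bigr)-3=(k+1)(n-3)+3.
\]
This proves Theorem~\ref{thm:general}. If $T$ has $\SOP_3$, then by
Lemma~\ref{lem:theory} it has $\SOP_3$ in $k$ variables for some $k$,
and hence in one variable. Lemma~\ref{lem:pattern} now gives
Theorem~\ref{thm:main}.
\end{proof}

Recall that $T$ has the \emph{finitary strong order property} if some
type-definable binary relation on finite tuples has an infinite chain
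and no directed cycles (see \cite{ShelahSOP,ConantTerry}).

\begin{cor}\label{cor:fsop}
If there is a single $k$ such that $T$ has $\SOP_n$ in $k$ variables
for all $n\geq3$, then $T$ has $\SOP_n$ in one variable for all
$n\geq3$. This applies to every theory with the finitary strong order
property.
\end{cor}

\begin{proof}
The first assertion is immediate from Theorem~\ref{thm:general}. For
the second, let the relation be on $k$-tuples. By compactness, for each
$n$ it implies a formula with no directed $n$-cycles, and this formula
gives $\SOP_n$ in $k$ variables.
\end{proof}

\begin{cor}\label{cor:local}
A partial type has $\SOP_2$ if and only if it has $\SOP_3$.
\end{cor}

\begin{proof}
If $\pi$ is $\NSOP_3$, then so is every $\pi^k$, by
Theorem~\ref{thm:additive} with $m=n=3$. By Fact~\ref{fact:chernikov},
$\pi$ does not have $\SOP_2$.

The converse is the usual argument. Let $\alpha:=\theta_1$,
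$\beta:=\neg\theta_2$ and $(a_s,c_s)$ be as in Lemma~\ref{lem:pattern};
by compactness we may index the sequence by $\mathbb Q$. To an interval
$[s,t]$ with $s<t$ associate the formula
$\beta(x;c_s)\wedge\alpha(x;c_t)$. It is satisfied by $a_r$ for
$s<r<t$, and disjoint intervals give inconsistent formulas. Now choose
intervals indexed by $\omega^{<\omega}$ that are nested along branches
and disjoint at incomparable nodes.
\end{proof}

\section{\texorpdfstring{Binary $\NSOP_4$ theories}
{Binary NSOP4 theories}}

\begin{defn}\label{def:real}(See \cite{MutchnikReal}.)
For a real $r>2$, let $C_r$ be the directed graph on
$\mathbb R/r\mathbb Z$ with an edge from $\xi$ to $\xi+\delta$ for each
$0<\delta\leq1$. The theory $T$ is $\NSOP_r$ if, for every formula
$Q(z;z')$ with an infinite chain, there are tuples
$(a_\xi)_{\xi\in C_r}$ with $\models Q(a_\xi;a_\eta)$ for every edge
$\xi\to\eta$.
\end{defn}

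A theory is \emph{binary} if every formula without parameters is
equivalent to a Boolean combination of formulas with at most two free
variables. In that case the type of a family of tuples over a set $A$
is determined by the types over $A$ of its pairs.

In the next two lemmas we fix an $A$-indiscernible sequence
$(c_s)_{s\in\mathbb Q}$ and put $p(z,z'):=\tp(c_0c_1/A)$. A
\emph{copy} is a sequence with the same type over $A$ as
$(c_s)_{s\in\mathbb Q}$, and $I+J$ denotes concatenation. The first
lemma does not use binarity.

\begin{lemma}\label{lem:exchange}
Assume that $T$ is $\NSOP_4$. There is a complete type $q(z,z')$ over
$A$ with the following property. Let $e$ be a small tuple, and let
$I,J$ be copies, each $Ae$-indiscernible, such that $I+J$ is
$A$-indiscernible. Then:
\begin{enumerate}
\item there are $I'\equiv_{Ae}I$ and $J'\equiv_{Ae}J$ with $q(c,c')$
      for all $c\in I'$, $c'\in J'$;
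\item there are $I''\equiv_{Ae}I$ and $J''\equiv_{Ae}J$ with $q(c',c)$
      for all $c\in I''$, $c'\in J''$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $(P_\lambda(Z,y_\lambda),P'_\lambda(y_\lambda,Z))_{\lambda\in\Lambda}$
list all the pairs $(\tp(Ie/A),\tp(eJ/A))$ that arise as in the
statement with $e$ finite. The set $\Lambda$ is small. Let
$K_0+K_1+\cdots$ be an $A$-indiscernible concatenation of copies. By
indiscernibility and compactness, for all $\lambda$ and $i$ there is
$e_{i,\lambda}$ with $P_\lambda(K_h,e_{i,\lambda})$ for $h\leq i$ and
$P'_\lambda(e_{i,\lambda},K_j)$ for $j>i$.

Put $E_i:=(e_{i,\lambda})_{\lambda\in\Lambda}$,
$P:=\bigcup_\lambda P_\lambda$ and $P':=\bigcup_\lambda P'_\lambda$.
Then $(K_i,E_i,K_i,E_i)_{i<\omega}$ is a helix for the $4$-cycle
$P,P',P,P'$. By Lemma~\ref{lem:theory} and Remark~\ref{rem:types},
there are $D,E,D',E'$ with
\[
 P(D,E),\qquad P'(E,D'),\qquad P(D',E'),\qquad P'(E',D).
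\]
Each of these conditions treats all increasing tuples from its sequence
alike. So they are preserved when we extract from $D,D'$ two sequences
that are mutually indiscernible over $AEE'$. After doing so, let $q$ be
the common type over $A$ of the pairs in $D\times D'$.

Suppose that $e$ is finite and corresponds to $\lambda$. An
automorphism over $A$ sending the $\lambda$-component of $E$ to $e$
takes $(D,D')$ to a pair $(I',J')$ as in (1). One sending the
$\lambda$-component of $E'$ to $e$ takes $(D',D)$ to a pair
$(I'',J'')$ as in (2). The case of infinite $e$ follows by compactness.
\end{proof}

\begin{lemma}\label{lem:assign}
Assume that $T$ is binary and $\NSOP_4$, and let $q$ be as in
Lemma~\ref{lem:exchange}. Let $S$ be a finite linear order. Assign to
each pair $i<j$ in $S$ one of the types $p(z_i,z_j)$, $q(z_i,z_j)$,
$q(z_j,z_i)$. Then there are realizations $(d_i)_{i\in S}$ of
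$\tp(c_0/A)$ satisfying all the assigned types.
\end{lemma}

\begin{proof}
We find copies $(I_i)_{i\in S}$ such that, for $i<j$, every pair in
$I_i\times I_j$ has the assigned type. We argue by induction on the
number of pairs that are not assigned $p$. If there are none, take
consecutive pieces of an $A$-indiscernible sequence.

Otherwise, pick such a pair $i<j$, and take copies for the assignment
in which its type is changed to $p$. Let $e$ enumerate the copies $I_h$
with $h\neq i,j$. By binarity, $I_i+I_j$ is $A$-indiscernible, and each
of $I_i,I_j$ is $Ae$-indiscernible. Lemma~\ref{lem:exchange} now lets
us replace $I_i$ and $I_j$ so as to obtain the required type on
$I_i\times I_j$, without changing the type of either over $Ae$.
\end{proof}

\begin{theorem}\label{thm:digraph}
Assume that $T$ is binary and $\NSOP_4$. Let $G$ be a finite directed
graph with no directed cycles of length at most $3$. Let $P_u(x_u)$,
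for vertices $u$, and $P_{uv}(x_u,x_v)$, for edges $u\to v$, be partial
types. Suppose that there are $c_s^u\models P_u$, for $s<\omega$ and
$u\in G$, with $P_{uv}(c_s^u,c_t^v)$ whenever $u\to v$ and $s<t$. Then
the union of all the $P_u$ and $P_{uv}$ is consistent.
\end{theorem}

\begin{proof}
We argue by induction on $|G|$; the case $|G|\leq1$ is clear. Let all
the types be over $A$. We may assume that the tuples
$c_s:=(c_s^u)_{u\in G}$ form an $A$-indiscernible sequence indexed by
$\mathbb Q$. Let $p$ and $q$ be the associated types.

Fix a vertex $w$, and let $G^+$ and $G^-$ be its sets of out-neighbors
and in-neighbors. Since $G$ has no short cycles, these sets are
disjoint, neither contains $w$, and there is no edge from $G^+$ to
$G^-$. Fix $\ell<\omega$ and a linear order on $G$, and order
$S:=\{0,\ldots,\ell\}\times(G\setminus\{w\})$ lexicographically. Put
$S^\pm:=\{0,\ldots,\ell\}\times G^\pm$. Call $(i,j)$ an
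\emph{inversion} if $i\in S^+$, $j\in S^-$ and $i<j$.

We apply Lemma~\ref{lem:assign} twice. First, take $(d_i)_{i\in S}$
with $q(d_i,d_j)$ for all inversions $(i,j)$, and $p(d_i,d_j)$ for all
other pairs $i<j$. Second, consider the ordered sum $S^-+\{*\}+S^+$,
where $S^-$ and $S^+$ carry the orders induced from $S$. Take a family
$(d'_i)$ indexed by this sum, with $q(d'_i,d'_j)$ for all inversions
$(i,j)$, and with $p$ on every other pair, read increasingly in the new
order.

On $S^-\cup S^+$, the two orders differ exactly on the inversions. So
the two families have the same pair types there, and by binarity their
restrictions to $S^-\cup S^+$ have the same type over $A$. Moving
$d'_*$ by an automorphism, we get $d_*$ with $p(d_j,d_*)$ for
$j\in S^-$ and $p(d_*,d_i)$ for $i\in S^+$.

Let $a$ be the $w$-component of $d_*$, and let $b_s^u$ be the
$u$-component of $d_{(s,u)}$. Then $a\models P_w$, $b_s^u\models P_u$,
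and
\begin{equation}\label{eq:over}
 P_{wu}(a,b_s^u)\ \text{ for }u\in G^+,\qquad
 P_{uw}(b_s^u,a)\ \text{ for }u\in G^-.
\end{equation}
If $u\to v$ is an edge of $G\setminus\{w\}$ and $s<t$, then
$((s,u),(t,v))$ is not an inversion, so $P_{uv}(b_s^u,b_t^v)$ holds.

Since $\ell$ was arbitrary, compactness gives $a$ and
$(b_s^u)_{s<\omega,\,u\neq w}$ with all these properties. Add the
conditions \eqref{eq:over}, with $a$ as a parameter, to the types
$P_u$. The induction hypothesis for $G\setminus\{w\}$ completes the
proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:binary}]
Since $r\leq4$, four equally spaced points of $C_r$ form a directed
cycle, so $\NSOP_r$ implies $\NSOP_4$. Conversely, let $T$ be binary
and $\NSOP_4$, and let $Q$ have an infinite chain $(d_s)_{s<\omega}$.
Since $r>3$, the graph $C_r$ has no directed cycles of length at most
$3$. Apply Theorem~\ref{thm:digraph} to each finite subgraph of $C_r$,
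with $P_{uv}:=\{Q(x_u;x_v)\}$ and $c_s^u:=d_s$. By compactness, there
are tuples $(a_\xi)_{\xi\in C_r}$ as in Definition~\ref{def:real}.
\end{proof}

\end{document}
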